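\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]

\title{Computing pseudotriangulations via taut paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habert and Pocchiola proved that a pseudotriangulation of $n$ pairwise disjoint convex bodies can be computed from their chirotope in $O(n\log n)$ time and linear space, and that, under an additional hypothesis, it can be made to contain prescribed bitangent segments. We give a short proof that uses no visibility complex. The algorithm consists of a plane sweep and a variant of Graham's scan, applied in a constant number of rounds. The additional hypothesis is not needed.

\medskip
\noindent{\bf Keywords.} Convex hulls, constrained pseudotriangulations, chirotopes, topological planes, shortest paths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

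\subsection{Main result of the paper}
The problem treated here is to compute a pseudotriangulation of $n\ge 2$ pairwise disjoint convex bodies when only their chirotope may be consulted. The bodies lie in an oriented topological plane on $\mathbb R^2$: the lines are closed subsets homeomorphic to $\mathbb R$, and exactly one passes through any two points. The Euclidean and hyperbolic planes are examples. As in \cite{HP}, the bodies are compact, smooth and strictly convex.

\subsubsection{Chirotopes.}
Two disjoint bodies have four common tangents, their \emph{bitangents}. The points of contact cut a bitangent into two half-lines and a \emph{bitangent segment}. For every bitangent and every third body, the \emph{chirotope} records which of these three parts, and which of the two open sides of the line, the body meets. An entry can be read in constant time.

The chirotope of a family determines the arrangement formed, in the space of lines, by the curves of tangents to its bodies \cite{LR}. Applied to subfamilies of four bodies, this gives in constant time the cyclic order of three endpoints of bitangent segments around a body. We use no other predicate.

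\subsubsection{Pseudotriangulations.}
A bitangent segment is \emph{free} if it meets no third body. A set of \emph{constraints} is a set of pairwise non-crossing free segments, and a \emph{pseudotriangulation} is a maximal such set. It has $3n-3$ elements and cuts the free part of the convex hull into \emph{pseudotriangles}, which are discs with three cusps \cite{PV1}.

\begin{theorem}\label{main}
Given the chirotope of $n$ pairwise disjoint convex bodies and any set of constraints, one can compute in $O(n\log n)$ time and $O(n)$ space the segments on the boundary of the convex hull and a pseudotriangulation that contains the constraints.
\end{theorem}

This contains Theorem~1.1 of Habert and Pocchiola \cite{HP}. They assume that, in every completion of the constraints, only a bounded number of constraints are consecutive around a pseudotriangle. Their first open problem asks whether this assumption can be dropped.

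By Appendix~\ref{perturb} we may assume that no line is tangent to three bodies.

\subsection{Previous work}
In the Euclidean plane, Pocchiola and Vegter \cite{PV2} compute a pseudotriangulation in $O(n\log n)$ time by a rotational sweep. They compare slopes of bitangents, which the chirotope does not allow.

The only earlier solution from the chirotope known to us is \cite{HP}. It computes the convex hull, then a cross-section of the visibility complex, and then, in linear time, the greedy pseudotriangulation of that cross-section. The last step accounts for most of the proof. It needs visibility complexes of branched coverings, a classification of their cells into nine types, and auxiliary pseudotriangles built in connected sums of planes. Theorem~\ref{main} requires neither the greedy pseudotriangulation nor the linear bound for that step. We give up both and use none of this theory.

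Four ideas are taken from \cite{HP}: sweeping with half-lines tangent to one body, finding the hull by Graham's scan \cite{G} in a covering, cutting the boundary of free space into monotone chains, and the perturbation of tritangents. Our decomposition into gaps is essentially their cross-section, computed differently.

Pseudotriangulating by shortest paths is classical for polygons \cite{CEG,RSS}. Our scan is a relative of the funnel and shortest path tree algorithms \cite{LP,GHLST}; see \cite{EKL} for monotone paths. For point sets it is known that two horizon trees \cite{EG} leave only pseudotriangles and pseudoquadrangles \cite[Appendix~D]{HP}, and our rounds play the same role. What is new is the order in which the scan inserts bodies, the handling of constraints in the sweep, and the resulting proof.

\subsection{Outline of the algorithm}
The half-lines tangent to one body serve as vertical lines, so that every other body has a left tip and a right tip. One scan gives the convex hull, whose segments we add to the constraints.

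A sweep then finds the boundary chains directly above and below every tip. We pull a string taut from the start of each ceiling to each right tip directly below it, and add the segments of these strings to the constraints. This takes one scan per ceiling.

After this round and its three mirror images, every face has three or four cusps. Two more scans find a diagonal in each face with four cusps.

\subsection{Organization of the paper}
Section~\ref{taut} introduces taut paths and the scan. Section~\ref{algo} proves Theorem~\ref{main}, and Section~\ref{concl} lists what remains open. Elementary convexity, which in topological planes works as in the Euclidean plane, is used without comment.

\section{Taut paths around a convex body}\label{taut}

\subsection{Coordinates}
Fix a body $o$. Choose a convex body $o'$ in its interior, so close to $o$ that substituting $o'$ for $o$ does not change the chirotope. The half-lines that leave $o'$ tangentially and clockwise partition the outside of $o'$. Their parts outside the interior of $o$ are the \emph{verticals}. A vertical starts at its \emph{foot} on $\partial o$, and \emph{above} means farther from the foot.

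We work in the universal cover of the complement of the interior of $o$. The \emph{abscissa} $x$ of a point is the position of its foot, measured clockwise with one unit per turn. A non-vertical segment meets each vertical at most once, so $x$ is monotone along it and varies by less than $1$.

Every body other than $o$ has one lift per turn, and we call the lifts bodies too. Such a body $A$ is tangent to two verticals, at its \emph{tips} $l(A)$ and $r(A)$. The tips bound its \emph{range} of abscissas and cut its boundary into a \emph{top} and a \emph{bottom}. The boundary of $o$ counts as a top. Taking $o'$ generic, we may assume that no two tips or endpoints of bitangent segments lie on a common vertical.

The verticals through $l(A)$ and $r(A)$ run next to two bitangents from $o$ to $A$, on a known side. So in constant time we can
\begin{itemize}
\item compare the abscissas of tips and of endpoints lying on $o$;
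\item order the tips and endpoints along a body;
\item tell which of two bodies with overlapping ranges is above the other.
\end{itemize}
The usual sweep with a balanced tree therefore applies to $k$ bodies. In $O(k\log k)$ time it finds the bodies directly above and below every tip, and hence the upper and lower envelopes.

The coordinates are used in two settings. In the first, $o$ is arbitrary and we use several turns. In the second, $o$ appears on the boundary of the convex hull and we use one turn $0\le x\le1$, starting at a point interior to an arc of $o$ on that boundary. This turn contains the whole free part of the hull, and we write $l(o)$, $r(o)$ for the two ends of the top of $o$. The first setting needs the following fact.
\begin{itemize}
\item[$(*)$] A segment that crosses a vertical meeting one lift of a body meets no other lift of that body.
\end{itemize}
Otherwise part of the segment, part of the vertical and a chord of the body would form a triangle that winds around $o$, and so contains $o$. But the line of its vertical side passes through the interior of $o$.

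\subsection{Taut paths}
A \emph{path} is a curve along which $x$ strictly increases. It is \emph{convex} if it turns only upwards and \emph{concave} if it turns only downwards. A \emph{route} is a path without corners, made of bitangent segments and of arcs of tops and bottoms.

Let finitely many routes be given as \emph{obstacles}, each declared \emph{lower} or \emph{upper}. A body stands for its top when it is a lower obstacle and for its bottom when it is an upper one. The body $o$ is always a lower obstacle. Upper obstacles occur only in the second setting.

A path is \emph{feasible} if it is nowhere below a lower obstacle and nowhere above an upper one. It is \emph{taut} if, in addition, it is locally convex off the lower obstacles and locally concave off the upper ones.

\begin{theorem}\label{basic}\leavevmode
\begin{enumerate}
\item A convex path cannot lie strictly above a concave path between two of their common points.
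\item Let $\gamma,\gamma'$ be taut paths over the same interval, possibly for different obstacles, with $\gamma\le\gamma'$ at both ends. If $\gamma'$ respects the lower obstacles of $\gamma$, and $\gamma$ respects the upper obstacles of $\gamma'$, then $\gamma\le\gamma'$ throughout.
\item Two points joined by a feasible path are joined by exactly one taut path. It can have a corner only at an end of an obstacle, and not at a tip.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Every point of the enclosed region, except the two common points, is interior to a segment contained in the region. The convex hull of its projection to the plane would then have at most two extreme points, although it has interior.

(2) On a maximal interval where $\gamma>\gamma'$, the path $\gamma$ touches none of its lower obstacles and $\gamma'$ none of its upper ones. So $\gamma$ is convex and $\gamma'$ is concave there, contrary to (1).

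(3) Uniqueness follows from (2). For existence we use a theorem of Busemann \cite[Theorem~11.2]{B}: the plane has a metric, with compact closed balls, whose shortest paths are exactly the line segments. Take a shortest curve between the two points in the closed region allowed by the obstacles. Verticals meet this region in connected sets, so the curve is monotone. It is taut, since otherwise a small chord would shorten it. Obstacles are smooth, so corners can occur only at their ends. At a tip the tangent is vertical, and a taut path can only start or stop there.
\end{proof}

\subsection{Links}
Let $E$ and $B$ be distinct bodies, each declared lower or upper. The \emph{link} from $E$ to $B$ is the taut path from $l(E)$ to $r(B)$ for the obstacles $E$, $B$ and $o$. If $E=o$, it starts far to the left.

When the link exists, it follows $E$, goes over to $B$, and follows $B$. It goes over in one of two ways:
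\begin{itemize}
\item along the bitangent segment from $E$ to $B$; or
\item along the segment from $E$ to $o$, an arc of $o$, and the segment from $o$ to $B$.
\end{itemize}
By Theorem~\ref{basic}(1), the second case holds exactly when the segment to $o$ ends before the segment from $o$ begins. In the first setting the relevant lifts are known: the former segment passes over $r(E)$, the latter passes over $l(B)$, and each spans less than a turn. Thus \emph{a link is computed in constant time}.

\subsection{The scan}

\begin{theorem}\label{scan}
Let $g$ be a route that starts at a tip $s=l(O)$ and whose arcs, except possibly the first, lie on bottoms. We allow $g=\{s\}$. Let $L$ be a set of bodies that contains $o$, and also contains $O$ unless $g$ starts along the bottom of $O$. Let $t$ be a right tip on the upper envelope of $L$.

Take $g$ as upper obstacle and $L$ as lower obstacles, and assume that the taut path $\gamma^*$ from $s$ to $t$ exists and is a route. Let $k$ be the total size of $g$ and $L$. Then in $O(k\log k)$ time and $O(k)$ space we can list the segments of the taut paths from $s$ to $t$ and to any prescribed right tips on the envelope between them.

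The same holds with above and below exchanged and $o$ left out of $L$, provided that $\gamma^*$ touches $o$ only where it follows $g$.
\end{theorem}

\begin{proof}
\emph{Order of insertion.} Compute the upper envelope of $L$ between $s$ and $t$. It has $O(k)$ \emph{pieces}, each an arc of one top. A piece is \emph{full} if it ends at the right tip of its body. Otherwise it is \emph{cut} by the left tip of the next piece. A \emph{run} is a full piece together with the cut pieces that immediately precede it.

We treat the runs from left to right, and the pieces of each run from right to left. When the piece of a body is treated, the rest of that body is then hidden under treated pieces or lies outside the current interval. This is what lets us use predicates on whole bodies.

We keep, as a linked list, the taut path $\gamma$ from $s$ to the end of the current run. Its upper obstacle is $g$. Its lower obstacles are $o$, the treated pieces and, during the first run, $O$ if $O\in L$. Initially $\gamma$ is the top of $O$ if $O\in L$, and the point $s$ otherwise. Cut pieces of $o$, and a first piece on $O$, thus require no work.

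Every end of a lower obstacle inside the current interval is a tip or is hidden under another obstacle. Also $\gamma\le\gamma^*$ by Theorem~\ref{basic}(2), so $\gamma$ has no corner at the end of $g$. Hence $\gamma$ is a route. If $\gamma$ touches $g$, then by uniqueness it coincides with $g$ up to that point. So $\gamma$ follows $g$ up to a point, the \emph{apex}, and is concave afterwards. Once the full piece of the current run has been treated, we call \emph{bridge} the segment by which $\gamma$ first arrives at a treated piece of that run.

Let $B$ be the body of the next piece, and let $\gamma'$ be the path after the update.

\smallskip
\emph{A cut piece changes $\gamma$ if and only if $B$ crosses the bridge.} If $B$ crosses the bridge, it does so within its piece, which therefore rises above $\gamma$. Conversely, let a point $y$ of the piece be above $\gamma$. At the end of the piece $B$ is below $\gamma$, and the bridge ends further right. So $B$ crosses the bridge if the bridge starts to the left of $y$.

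Suppose the bridge starts to the right of $y$. It does not start on an earlier run. Nor does it start on $g$, since $B$ is below $g$. So it starts on $o$ or $O$, underneath the piece, and again $B$ crosses it.

The chirotope answers this test. In the first setting it answers for the correct lift by $(*)$, because the bridge crosses the vertical at the end of the piece.

\smallskip
\emph{The shape of $\gamma'$.} Assume now that the path changes. By Theorem~\ref{basic}(2), $\gamma\le\gamma'$ where both are defined. There, if $\gamma'$ touches an old obstacle then so does $\gamma$, and by uniqueness the two paths agree from that point on, in the direction away from $B$.

So $\gamma'$ follows $\gamma$ or $g$ up to a point $p$. It then reaches the piece of $B$, touching nothing on the way except possibly $o$, and follows $B$. If the piece is cut, it finally returns along a segment to an arc of $\gamma$ after the bridge. The point $p$ lies on an arc of the following list $W$:
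\begin{itemize}
\item first the arcs of $\gamma$ between the apex and the bridge (the end of $\gamma$, if the piece is full), from right to left;
\item then the arcs of $g$ after the apex, from left to right.
\end{itemize}

\smallskip
\emph{Finding $p$.} Walk along $W$, skipping arcs of $B$ itself. Stop at the first arc such that the link from its body $E$ to $B$ leaves $E$ on that arc. The links we ask for exist, because $E$ precedes $B$ on the envelope or on $\gamma'$.

Let $\beta$ follow $\gamma'$ to $B$, and then $B$ to $r(B)$. From $p$ on, $\beta$ is the link to $B$, so the test succeeds at the arc of $p$. Suppose that it succeeded at an earlier arc, with departure point $p'$. Let $\beta'$ follow $\gamma$ or $g$ to $p'$, and then the link to $B$.

Where $\beta$ and $\beta'$ separate, $\beta'$ is the lower one, and it is concave from there on. The two paths have the same end. By Theorem~\ref{basic}(1), $\beta$ later runs on a top at a point $q$ strictly above $\beta'$. This top belongs to $o$ or to $B$, and no path goes below $o$, so $q\in B$. The link respects $B$, so $q$ is to the left of $p'$, and $p'$ lies on the concave part of $\gamma$. But $q$ comes after the start of the piece of $B$, and $p'$ before its end. So this piece passes over $p'$, which is impossible because $p'$ is on the link.

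The point where $\gamma'$ returns to $\gamma$ is found by the mirror image of this walk, along the arcs after the bridge.

\smallskip
\emph{Cost.} Each failed test deletes an arc of $\gamma$ or moves the apex past an arc of $g$, and each update creates $O(1)$ arcs. So all updates take $O(k)$ time. When a run is finished, $\gamma$ is taut for all of $L$. If its end is prescribed, we report those of its segments not yet reported. They form a suffix of $\gamma$.

With above and below exchanged, only the role of $o$ changes. It has no pieces. The paths $\gamma$ lie above $\gamma^*$, so they touch $o$ only along $g$. The path $\beta'$ may have an arc on $o$, but not where it is strictly above $\beta$, so the same contradiction follows.
\end{proof}

\section{The algorithm and its complexity analysis}\label{algo}

\subsection{Convex hull algorithm}

\begin{theorem}\label{hull}
The segments on the boundary of the convex hull can be computed in $O(n\log n)$ time and $O(n)$ space.
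\end{theorem}

\begin{proof}
Choose $o$ arbitrarily. Let $L$ consist of $o$ and of the lifts whose ranges meet $[-3,4]$. Apply Theorem~\ref{scan} from the first left tip $s$ to the last right tip, with $g=\{s\}$. We obtain a concave route $\gamma^*$ whose interval contains $[-2,3]$.

Consider the tangent line to $\gamma^*$ at an abscissa in $[-1,2]$. It spans less than a turn and stays above $\gamma^*$, so it does not enter $o$. A point separated from $o$ by this line lies on a vertical that crosses the line. It therefore has a lift above $\gamma^*$ with abscissa in $[-2,3]$, and belongs to no body.

So the line supports the hull, and over $[-1,2]$ the route runs along the boundary of the hull. We output its segments that have an end on a body other than $o$ whose range meets $[0,1]$, and remove duplicates.
\end{proof}

\subsection{Decomposition algorithm}
From now on we work in the second setting, and ``tip'' excludes $l(o)$ and $r(o)$ when we speak of walls and faces. Let $K$ be a set of constraints that includes the segments of the hull.

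Cutting the free part of the hull along $K$ gives the \emph{faces}. Each endpoint of a constraint creates one \emph{cusp}, between the constraint and the body. Cusps and tips cut the boundaries of the faces into routes, which we obtain by sorting around each body. Such a route is a \emph{floor} if the face lies above it, and it is then concave. Otherwise it is a \emph{ceiling}, and it is convex. The \emph{bodies of} a floor or ceiling are those that carry its arcs.

From each tip draw two vertical \emph{walls}, one up to the first ceiling and one down to the first floor. The walls cut the faces into \emph{gaps}. A gap lies between one floor and one ceiling, and each of its two ends is a cusp or is formed by walls of one tip.

Let a constraint $b$ go from $p\in A$ on the left to $q\in C$ on the right. Denote by $\hat b$ the route that goes from $l(A)$ along $A$, $b$ and $C$ to $r(C)$.

\begin{theorem}\label{side}
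If the range of a body $D\ne o$ meets that of $\hat b$, we can decide in constant time whether $D$ is above or below $\hat b$.
\end{theorem}

\begin{proof}
This is clear for $D=A$ and $D=C$. Otherwise suppose that the ranges of $A$ and $D$ overlap, and that $b$ leaves the top of $A$; the case of the bottom is symmetric.

If $D$ is below $A$, it is below $\hat b$. If $D$ is above $A$ and starts before $A$, it is above $\hat b$. In the remaining case, let $m$ be the point where the link from $D$ (upper) to $A$ (lower) reaches $A$. If $m$ comes before $p$, then $D$ starts before $p$ and is above $\hat b$. Suppose $m$ comes after $p$. The link is convex up to $m$, whereas the line of $b$ up to $p$, continued by the top of $A$, is concave. By Theorem~\ref{basic}(1), to the left of $p$ the link stays above the line of $b$, and so does $D$.

Make the mirror image of these tests at $C$. If neither end has settled the question, then the range of $D$ lies within that of $\hat b$, and each point of $D$ is on the same side of the line of $b$ as of $\hat b$. So $D$ misses this line, and the chirotope gives its side.
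\end{proof}

\begin{theorem}\label{gaps}
The gaps, with their floors, ceilings and ends, can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
It suffices to find the floor or ceiling on which each wall ends. The chirotope does not compare the abscissa of an endpoint with that of a tip, so we replace endpoints by suitable tips.

\smallskip
\emph{Active constraints.} Let $\alpha(b)$ be the first abscissa after $p$ at which $A$ ends, or $\hat b$ ends, or a body begins between $A$ and $\hat b$. Define $\omega(b)$ in the same way, going left from $q$, with $C$ in place of $A$. Call $b$ \emph{active} at $x$ if $\alpha(b)\le x\le\omega(b)$. This interval may be empty, and over it $\hat b$ coincides with $b$. We use the following two facts and their mirror images.
\begin{enumerate}
\item[(a)] A constraint that passes between $A$ and $b$ at an abscissa less than $\alpha(b)$ leaves the same side of $A$ as $b$, after $b$.
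\item[(b)] If a constraint $c$ leaves the same side of $A$ after $b$, then $\alpha(c)\ge\alpha(b)$.
\end{enumerate}
Indeed, the region between $A$ and $\hat b$ from $p$ to $\alpha(b)$ contains no body, and it narrows to a cusp at $p$. So the constraint in (a) can begin only on $A$. A constraint $c$ that begins on $A$ in this region cannot end there: the only body within reach is $C$, and $b$ is the only bitangent of its kind from $A$ to $C$.

To compute $\alpha$, first sweep the bodies alone. For each side of each body $A$, this gives the sorted list of left tips that face it directly. By (b) we can merge this list with the constraints that leave that side, as follows. At the tip $l(D)$, consider the first constraint $b$ that has no value yet. If $\hat b$ has ended, or if $D$ lies between $A$ and $\hat b$ (Theorem~\ref{side}), assign $\alpha(b)$ and repeat. Otherwise pass to the next tip. The constraints that remain get the smaller of the abscissas of $r(A)$ and $r(C)$. The values $\omega$ are computed likewise.

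Now sweep again, keeping the bodies and the active constraints in a balanced tree in vertical order. Left tips are located by Theorem~\ref{side}. By (a) and (b), the constraints that become active at a tip are next to that tip, in the order given by their departures, so we know where to insert them.

\smallskip
\emph{The end of a lower wall.} Let $e$ be a tip, $x$ its abscissa, $A$ the first body below it, and $w$ the vertical segment from $e$ to $A$. Let $y$ be the end of the wall.

Suppose that an inactive constraint $b$ crosses $w$, say with $x<\alpha(b)$. Near $x$, no body separates $b$ from the body it leaves. The first body above $b$ changes at $x$, so $b$ leaves the top of $A$. By (a) and (b), the constraints that cross $w$ below $b$ are inactive too. Symmetrically, if $x>\omega(b)$ then $b$ arrives on the top of $A$, and the same conclusion holds. Hence, if an active constraint crosses $w$, then $y$ is on the highest one, which the tree provides.

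Otherwise $y$ lies on $A$ or on an inactive constraint attached to $A$. Cut the top of $A$ into arcs at the endpoints of the constraints. Let $a$ be the arc that contains $y$, or that continues the constraint through $y$ smoothly. It lies on the floor we want. We claim:
\begin{quote}
A constraint $c$ that leaves the top of $A$ does so after $a$ if and only if $x<\alpha(c)$.
\end{quote}
By symmetry, a constraint $c$ arrives before $a$ if and only if $x>\omega(c)$. So $a$ is found by binary search.

To prove the claim, let $c$ leave after $a$. If it leaves to the right of $x$, then $x<\alpha(c)$. If not, $y$ is on a constraint $b$ that leaves at the end of $a$, and $x<\alpha(b)\le\alpha(c)$ by (b).

Now let $c$ leave before $a$, and suppose that $x<\alpha(c)$. Then $c$ crosses $w$ or starts to the right of $x$. If $y$ is on $a$, or on a constraint that leaves at the end of $a$, then $c$ crosses $w$ above $y$. This is impossible. If $y$ is on a constraint $b$ that arrives at the start of $a$, then $c$ passes between $A$ and $b$ at an abscissa greater than $\omega(b)$. By the mirror image of (a), $c$ then ends on $A$, where it began. This proves the claim.

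Upper walls are treated alike. If no body lies above $e$, the argument above shows that every constraint passing above $e$ is active.
\end{proof}

\subsection{Pseudotriangulation algorithm}
Three gaps meet at a tip. Two of them, its \emph{flanks}, run along its body, one above and one below. The third, its \emph{front}, lies on the other side of the two walls.

\begin{theorem}\label{round}
In $O(n\log n)$ time and $O(n)$ space we can add constraints to $K$ so that the upper flank of every right tip has a cusp at its other end. This property survives the addition of further constraints. The same holds for lower flanks and for left tips.
\end{theorem}

\begin{proof}
Let $g$ be a ceiling, and let $S(g)$ be the union of the gaps below $g$. For each right tip $e$ whose upper wall ends on $g$, let $\tau_e$ be the taut path from the start of $g$ to $e$. Its upper obstacle is $g$, and its lower obstacles are the parts of floors that bound $S(g)$. By Theorem~\ref{basic}(3), $\tau_e$ is a route in $S(g)$.

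Two paths with the same $g$ never meet after they separate, by uniqueness. Different sets $S(g)$ have disjoint interiors. So we may add all segments of all the $\tau_e$ to $K$.

Consider the region between $\tau_e$ and $g$, from the point where they separate to the wall above $e$. It contains no tip other than $e$. It is now bounded above and below by arcs and constraints, so no other wall enters it. The upper flank of $e$ lies in this region and must therefore end at a cusp, whatever constraints are added later.

It remains to compute the $\tau_e$. Find the gaps by Theorem~\ref{gaps}. For each floor $f$, compute the upper envelope of its bodies. Give to each gap above $f$ the bodies whose pieces overlap the interval of that gap, treating an end at a cusp as infinitely far away. Let $L(g)$ consist of $o$ and of the bodies given to the gaps below $g$. These sets have total size $O(n)$. If $g$ starts at a cusp on a body $O$, prolong $g$ and the $\tau_e$ backwards along $O$ to $l(O)$.

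The bodies of $f$ lie below $f$, so each is the highest of them along its own arc. Hence $L(g)$ contains every body with a top arc on some $\tau_e$. Conversely, a body given to a gap lies below that gap at some abscissa: if its piece is beyond a cusp, then its range contains the abscissa of that cusp. So it lies below $g$ and below the $\tau_e$ throughout. Thus the $\tau_e$ are the taut paths for $g$ and $L(g)$, and one application of Theorem~\ref{scan} lists their segments.

The other three cases are mirror images. When above and below are exchanged, the paths run above a floor and touch $o$ only along that floor, as Theorem~\ref{scan} requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Add the segments of the hull to the constraints by Theorem~\ref{hull}. Then apply the four versions of Theorem~\ref{round} in turn. Every flank now ends at a cusp.

The argument of Theorem~\ref{basic}(1) shows that a face has at least three cusps. So no gap has cusps at both ends, and every face has a tip. If the front of this tip ends at a cusp, the face is a pseudotriangle. Otherwise the front is shared by a right tip $e$ and a left tip $e'$, and the face is a disc made of five gaps, with four cusps.

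\smallskip
\emph{Faces with four cusps.} Let $f$ and $g$ be the floor and the ceiling of the common front. The lower flank of $e$ lies between $f$ and a ceiling $u$, and starts at a cusp $c$. The upper flank of $e'$ lies between a floor $v$ and $g$, and ends at a cusp $c'$.

Consider the taut path from $c$ to $c'$ with lower obstacles $f,v$ and upper obstacles $u,g$. It is a route in the face. By uniqueness it follows $f$ or $u$, then one new segment $\delta$, and then $v$ or $g$. Prolong this route, $f$ and $u$ backwards from $c$ to the left tip of the body on which $c$ lies. Also replace the part of the route after its last arc by the continuation of that arc to a right tip. Call the result $\gamma^*$.
\begin{itemize}
\item If $\delta$ ends on $v$, then $\gamma^*$ is taut for the upper obstacle $u$ and the following lower obstacles: $o$, the bodies of $v$, and the bodies of $f$ that start before $e'$.
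\item If $\delta$ ends on $g$, then $\gamma^*$ is taut for the lower obstacle $f$ and the following upper obstacles: the bodies of $u$, and the bodies of $g$ that end after $e$. It is convex once it leaves $f$, so it touches $o$ only along $f$.
\end{itemize}
In both cases each listed body is on the required side of $\gamma^*$ at some abscissa, and hence throughout.

We run the scan of Theorem~\ref{scan} for both cases, stopping it if it cannot continue. Its time bound holds even when its hypothesis fails. One of the two outputs contains $\delta$.

We recognize $\delta$ as a segment that does not cross $o$, leaves an arc of $f$ or $u$ forwards, and reaches an arc of $v$ or $g$ forwards. Indeed, such a segment, together with the two chains it joins, forms a path from $c$ to $c'$. By Theorem~\ref{basic}(1), applied from $c$ and from $c'$, this path stays between $f$ and $u$ and between $v$ and $g$. So it is the taut path.

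Adding $\delta$ cuts the face into two discs with six cusps in all, hence with three each. The faces have total size $O(n)$, so this stage takes $O(n\log n)$ time and $O(n)$ space.

\smallskip
Every face is now a pseudotriangle. A further constraint would cut one of them into two faces with five cusps in all, which is impossible. So the set of constraints is maximal.
\end{proof}

\section{Conclusion and open problems}\label{concl}
Any set of constraints can be completed to a pseudotriangulation in $O(n\log n)$ time from the chirotope alone. We do not claim that the result is greedy, and we do not recover the linear bound of \cite{HP} for the step that follows the decomposition. Can the greedy pseudotriangulation of a given cross-section be found in linear time under arbitrary constraints? Can the visibility complex, under arbitrary constraints, be computed in $O(n\log n)$ time plus time linear in its size?

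\begin{thebibliography}{99}

\bibitem{B} H.~Busemann. \emph{The Geometry of Geodesics}. Academic Press, 1955.

\bibitem{CEG} B.~Chazelle, H.~Edelsbrunner, M.~Grigni, L.~Guibas, J.~Hershberger, M.~Sharir, and J.~Snoeyink. Ray shooting in polygons using geodesic triangulations. \emph{Algorithmica}, 12:54--68, 1994.

\bibitem{EG} H.~Edelsbrunner and L.~Guibas. Topologically sweeping an arrangement. \emph{J. Comput. System Sci.}, 38:165--194, 1989.

\bibitem{EKL} A.~Efrat, S.~G. Kobourov, and A.~Lubiw. Computing homotopic shortest paths efficiently. \emph{Comput. Geom.}, 35:162--172, 2006. arXiv:cs/0204050.

\bibitem{G} R.~L. Graham. An efficient algorithm for determining the convex hull of a finite planar set. \emph{Inform. Process. Lett.}, 1:132--133, 1972.

\bibitem{GHLST} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.~E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica}, 2:209--233, 1987.

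\bibitem{HP} L.~Habert and M.~Pocchiola. Computing pseudotriangulations via branched coverings. \emph{Discrete Comput. Geom.}, 48, 2012. arXiv:1102.0151.

\bibitem{LR} L.~Habert and M.~Pocchiola. LR characterization of chirotopes of finite planar families of pairwise disjoint convex bodies. \emph{Discrete Comput. Geom.}, 50, 2013. arXiv:1101.1022.

\bibitem{LP} D.~T. Lee and F.~P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. \emph{Networks}, 14:393--410, 1984.

\bibitem{PV1} M.~Pocchiola and G.~Vegter. The visibility complex. \emph{Internat. J. Comput. Geom. Appl.}, 6:279--308, 1996.

\bibitem{PV2} M.~Pocchiola and G.~Vegter. Topologically sweeping visibility complexes via pseudotriangulations. \emph{Discrete Comput. Geom.}, 16:419--453, 1996.

\bibitem{RSS} G.~Rote, F.~Santos, and I.~Streinu. Pseudo-triangulations: a survey. \emph{Contemp. Math.}, 453:343--410, 2008. arXiv:math/0612672.

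\end{thebibliography}

\appendix
\section{Perturbation scheme}\label{perturb}
We remove tritangents by a primal form of the perturbation in \cite[Appendix~B]{HP}. Let a line $\ell$ be tangent to three or more bodies. On $\ell$, only the segments between consecutive points of contact can be free.

Choose a convex polygon $\Lambda$, very close to $\ell$, with the points of contact in its interior. Choose it so that next to each point of contact it has a vertex on the side of $\ell$ opposite to the body. Replace each of these bodies by the convex hull of itself and its vertex.

Of any three of these bodies, the middle one now crosses the bitangent segment near $\ell$ that joins the outer two. Indeed, near each outer body the line of this segment passes through $\Lambda$ or on the middle body's side of $\ell$. By convexity of $\Lambda$, it passes between the original middle body and its new vertex, up to an error too small to miss the enlarged body. This rule determines the new chirotope of the triple in constant time.

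The segments between consecutive points of contact remain free if they were free. Two of them that shared an endpoint now turn around their common body, so they do not cross. All other incidences are strict and survive a small perturbation. They also survive when we restore smoothness and strict convexity by repeatedly cutting corners.

Do this for every such line; the changes take place near distinct boundary points. The resulting family has no tritangent. It has the same free segments and the same crossings among them, and therefore the same pseudotriangulations.

\end{document}
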